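\documentclass[reqno]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\drift}{\mathfrak{b}}
\newcommand{\bo}[1]{\mathrm{O}\left(#1\right)}
\newcommand{\so}[1]{\mathrm{o}\left(#1\right)}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Asymptotics of densities of inverse subordinators]{A short proof of the large asymptotics of densities of inverse subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ascione, Savov and Toaldo obtained the uniform large asymptotic behaviour, with speed of convergence, of the densities of inverse subordinators and of all their derivatives. We give a short, self-contained proof of their main theorem under the same assumptions. It rests on one logarithmic lower bound for the real part of the Laplace exponent, valid on an entire vertical line. With this bound the inversion integral is compared with a Gaussian integral in a single step, with no cut-off and no tail estimates. The argument removes a logarithmic factor from the speed of convergence and also covers the subordinator itself and the regime in which time and space are comparable. An example shows that a companion statement, on ratios of time and space approaching the mean, needs a further assumption.
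\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A subordinator $\sigma$ is a non-decreasing L\'evy process, which we allow to be killed at an independent exponential time. Its passage times form the inverse subordinator $L$. The latter serves as the random clock in many models of anomalous diffusion, so precise information on its density is of interest. This note concerns the density of $L(t)$ at a point $x$ so large that the event $\{\sigma(x)\le t\}$ is rare.

Lower tails of subordinators were estimated by Jain and Pruitt \cite{JP}. Local results, of the type going back to Daniels \cite{Dan}, were proved by Doney and Rivero \cite{DR} and by Grzywny, Le\.zaj and Trojan \cite{GLT} under conditions of scaling type. Ascione, Savov and Toaldo \cite{AST} replaced these by a logarithmic growth condition and a bound on the third derivative of the Laplace exponent $\phi$. Their main theorem, \cite[Theorem 3.2]{AST}, treats all derivatives of the density, is uniform as $t/x$ decreases to the drift, and gives a speed of convergence. (Our numbering of the results of \cite{AST} follows the arXiv version.) Its proof divides the inversion integral into a central window of logarithmic width, an intermediate range and a tail. These are estimated by separate arguments, and the resulting errors are then compared with each other.

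We show that the integral need not be divided. The assumptions of \cite{AST} imply that, for some $\kappa>0$,
\begin{equation}\label{eq:intro}
\Re\phi(c+ib)-\phi(c)\ \ge\ \kappa\ln\left(1+|\phi''(c)|\,b^2\right)\qquad\text{for all } c\ge1,\ b\in\R,
\end{equation}
and this takes only a few lines to check. In the natural variable $v=b\sqrt{x|\phi''(c)|}$, inequality \eqref{eq:intro} bounds the exponential factor of the integrand by $(1+v^2/x)^{-\kappa x}$. This function does not involve $c$ and it decreases in $x$. Freezing $x$ thus gives one fixed majorant, with as many moments as we like, against which Taylor's remainder can be integrated over the whole line. No result of \cite{AST} is used in the proof.

The tools are classical, and two ideas have close precedents. A majorant on the whole line is used in \cite[Lemma 3.1 and Theorem 3.3]{GLT}, for the density of $\sigma(x)$ under a weak lower scaling condition. A bound of the shape $(1+\delta b^2)^{-\delta}$ on tilted characteristic functions is a hypothesis in Goodman's work \cite{Goo} on saddle point approximations. Our contribution is to derive such a bound from the assumptions of \cite{AST}, with the exact variance $|\phi''(c)|$ and with $\kappa$ independent of $c$, and to observe that the theorem then follows at once.

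Section \ref{sec:prelim} fixes the notation and Section \ref{sec:main} states the results and compares them with earlier work. The proofs are in Section \ref{sec:proofs}. Section \ref{sec:ex} contains two examples, on which the proofs do not depend. The power series representations of \cite{AST} are a separate matter and are not considered here.

\section{Preliminaries}\label{sec:prelim}

As in \cite{AST}, the time variable of $\sigma$ is $x$ and its space variable is $t$, so that $L(t)=\inf\{x>0:\sigma(x)>t\}$. For $\Re z>0$ we have $\int_{[0,\infty)}e^{-zy}\,\Pb(\sigma(x)\in dy)=e^{-x\phi(z)}$, where
\begin{equation}\label{def:phi}
\phi(z)=q+\drift z+\phi^\dagger(z),\qquad
\phi^\dagger(z)=\int_0^\infty\left(1-e^{-zy}\right)\mu(dy)=z\int_0^\infty e^{-zy}\bar\mu(y)\,dy .
\end{equation}
Here $q\ge0$ is the killing rate, $\drift\ge0$ is the drift, $\mu$ is a measure on $(0,\infty)$ with $\int\min\{1,y\}\mu(dy)<\infty$, and $\bar\mu(y)=\mu((y,\infty))$. Functions of the form \eqref{def:phi} are called Bernstein functions, see \cite{SSV}. We assume that $\mu\ne0$. Then $\phi''<0<\phi'''$ on $(0,\infty)$, the function $|\phi''|$ is decreasing, and $\phi'$ is a decreasing bijection of $(0,\infty)$ onto $(\drift,\phi'(0^+))$.

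The functions under study are
\begin{equation}\label{def:fG}
f(x,t)=\int_{[0,t]}\bar\mu(t-y)\,\Pb(\sigma(x)\in dy),\qquad G(x,t)=\Pb(\sigma(x)\le t).
\end{equation}
The first, denoted by $f_\phi$ in \cite{AST}, is the density of $L(t)$ on the event that $\sigma$ passes $t$ by a finite jump. It is the whole density when $q=\drift=0$ and $\mu$ is infinite. The density of $\sigma(x)$ is $\partial_tG$. We treat the two functions together by letting
\[
(F,w,B)=(f,\bar\mu,\phi^\dagger)\qquad\text{or}\qquad (F,w,B)=(G,1,1).
\]
In both cases $F(x,\cdot)$ is the convolution of $w$ with the law of $\sigma(x)$, $B$ is a non-zero Bernstein function, and
\begin{equation}\label{eq:LT}
\int_0^\infty e^{-zt}F(x,t)\,dt=\frac{B(z)}{z}\,e^{-x\phi(z)},\qquad \Re z>0 .
\end{equation}

For $b>0$ let $\Delta(b)=\int_{(0,1/b]}y^2\mu(dy)$. For $c>0$ and $b\in\R$ let
\[
\psi_c(b)=\Re\phi(c+ib)-\phi(c)=\int_0^\infty(1-\cos by)\,e^{-cy}\mu(dy)\ \ge0 .
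\]
The following elementary inequalities are well known.

\begin{lem}\label{lem:Bern}
Let $c>0$, $b\ne0$, and let $B$ be any non-zero Bernstein function. Then
\begin{gather}
\left|\frac{B(c+ib)}{B(c)}-1\right|\le\frac{|b|}{c},\label{eq:ratio}\\
\left|\phi(c+ib)-\phi(c)-ib\phi'(c)-\tfrac12|\phi''(c)|b^2\right|\le\tfrac16\phi'''(c)|b|^3,\label{eq:Taylor}\\
\psi_c(b)\ge\tfrac13e^{-c/|b|}\,b^2\Delta(|b|),\label{eq:cos}\\
|\phi''(c)|\ge e^{-1}\Delta(c),\qquad \phi'(c)-\drift\ge e^{-1}c\,\Delta(c).\label{eq:moments}
\end{gather}
\end{lem}

\begin{proof}
Differentiating the representation \eqref{def:phi} of $B$ gives $|B^{(j)}(c+ib)|\le|B^{(j)}(c)|$ for $j\ge1$, and concavity gives $B'(c)\le B(c)/c$. Hence \eqref{eq:ratio} and \eqref{eq:Taylor} follow from Taylor's formula. For \eqref{eq:cos}, restrict the integral defining $\psi_c(b)$ to $y\le1/|b|$, where $1-\cos by\ge b^2y^2/3$. For \eqref{eq:moments}, restrict $|\phi''(c)|=\int y^2e^{-cy}\mu(dy)$ and $\phi'(c)-\drift=\int ye^{-cy}\mu(dy)$ to $y\le1/c$, where $y\ge cy^2$.
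\end{proof}

We shall also use Bernoulli's inequality in the form
\begin{equation}\label{eq:Bernoulli}
\ln(1+ru)\le r\ln(1+u),\qquad r\ge1,\ u\ge0 .
\end{equation}

\section{Main results on densities and their derivatives}\label{sec:main}

\subsection{Regularity and behaviour at infinity}\label{subsec:results}

The two assumptions of \cite[Theorem 3.2]{AST} are
\begin{gather}
\theta:=\liminf_{b\to\infty}\frac{b^2\Delta(b)}{\ln b}\in(0,\infty],\tag{$\mathbb A_1$}\label{A1}\\
\limsup_{c\to\infty}\frac{c\,\phi'''(c)}{|\phi''(c)|}<\infty.\tag{$\mathbb A_2$}\label{A2}
\end{gather}
Under \eqref{A1} we can fix $\delta\in(0,1]$ such that
\begin{equation}\label{eq:delta}
b^2\Delta(b)\ge\delta\ln(1+b^2)\qquad\text{for all }b>0 .
\end{equation}
Indeed, \eqref{A1} gives this for $b$ at least some $b_0$, and for $b\le b_0$ we have $b^2\Delta(b)\ge\Delta(b_0)\ln(1+b^2)$ with $\Delta(b_0)>0$. Note that $\theta\ge2\delta$.

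We begin with the inversion formula, cf.\ \cite[Theorem 3.1]{AST}. It is the familiar consequence of a condition of Hartman--Wintner type, see \cite{HW,KS}.

\begin{prop}\label{prop:inv}
Assume \eqref{A1} and let $n\ge0$. Then $F$ is of class $C^n$ on $\{x>3(n+1)/\theta,\ t>0\}$. On this set, for $k+l\le n$ and any $c>0$,
\begin{equation}\label{eq:inv}
\partial_x^k\partial_t^lF(x,t)=\frac{(-1)^k}{2\pi}\int_\R B(z)\phi(z)^kz^{l-1}e^{tz-x\phi(z)}\,db,\qquad z=c+ib .
\end{equation}
\end{prop}

We parametrize $t\in(\drift x,\phi'(0^+)x)$ by the saddle point $c=(\phi')^{-1}(t/x)$. For fixed integers $k,l\ge0$ put
\begin{equation}\label{def:R}
\lambda(x,c)=c\sqrt{x|\phi''(c)|},\qquad
R_F(x,c)=(-1)^k\sqrt{2\pi}\,\frac{c^{1-l}\sqrt{x|\phi''(c)|}}{B(c)\phi(c)^k}\,e^{-ct+x\phi(c)}\,\partial_x^k\partial_t^lF(x,t),
\end{equation}
where the right-hand side is evaluated at $t=x\phi'(c)$. So $R_F$ is the ratio of the derivative to its saddle point approximation. For $K\ge1$ let
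\[
I_K=\left\{c>0:\ |\phi''(c)|\le K\ \text{ and }\ c\,\phi'''(c)\le K|\phi''(c)|\right\}.
\]
All our asymptotic statements come from the following bound.

\begin{thm}\label{thm:bound}
Assume \eqref{A1} and let $K\ge1$, $k,l\ge0$. There are constants $x_1$ and $C$, depending only on $\delta$, $K$ and $k+l$, such that
\[
|R_F(x,c)-1|\le\frac{C}{\lambda(x,c)}\qquad\text{whenever } x\ge x_1,\ c\in I_K\ \text{ and }\ \lambda(x,c)\ge1 .
\]
\end{thm}

The next result, with $F=f$, is the main theorem of \cite{AST} with an improved speed of convergence.

\begin{thm}\label{thm:main}
Let $\phi$ be the Laplace exponent of a possibly killed subordinator satisfying \eqref{A1} and \eqref{A2}. Suppose that $t(x)/x\in(\drift,\phi'(0^+))$ and $t(x)/x\to\drift$ as $x\to\infty$. Put $a_*=(\phi')^{-1}(t(x)/x)$. Then, for all $k,l\ge0$, as $x\to\infty$,
\begin{equation}\label{eq:main}
\sup_{\drift x<t\le t(x)}\left|R_F\left(x,(\phi')^{-1}(t/x)\right)-1\right|
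=\bo{\sup_{c\ge a_*}\frac{1}{\lambda(x,c)}}=\bo{\frac{1}{\sqrt{x\ln a_*}}} .
\end{equation}
In particular, the left-hand side is both
\begin{equation}\label{eq:old}
\bo{\sup_{c\ge a_*}\frac{\sqrt{\ln\lambda(x,c)}}{\lambda(x,c)}}\qquad\text{and}\qquad\bo{\sqrt{\frac{\ln x}{x\ln a_*}}} .
\end{equation}
Moreover, $1/a_*=\so{t(x)/x-\drift}$.
\end{thm}

Other ranges of $t/x$, and the comparison of $f$ with $G$, need no new argument.

\begin{coro}\label{cor:other}
Assume \eqref{A1}, let $k,l\ge0$ and write $c=(\phi')^{-1}(t/x)$. The following hold as $x\to\infty$.
\begin{itemize}
\item[(i)] If $[t_1,t_2]\subset(\drift,\phi'(0^+))$, then $R_F(x,c)=1+\bo{x^{-1/2}}$ uniformly in $t/x\in[t_1,t_2]$.
\item[(ii)] If $|\phi''(0^+)|<\infty$, $t/x\uparrow\phi'(0^+)$ and $xc^2\to\infty$, then $R_F(x,c)=1+\bo{1/(c\sqrt x)}$.
\item[(iii)] In (i), in (ii) and in Theorem \ref{thm:main}, the same error bound holds with $R_F(x,c)$ replaced by $\phi^\dagger(c)\,\partial_x^k\partial_t^lG(x,t)/\partial_x^k\partial_t^lf(x,t)$.
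\end{itemize}
\end{coro}

\subsection{Discussion and comparison with earlier results}\label{subsec:disc}

The two bounds in \eqref{eq:old} are those of \cite[Theorem 3.2]{AST}. The logarithms in their numerators come from the width of the central window, and they are absent from \eqref{eq:main} because we use no window. Taking $t(x)$ constant gives \cite[Corollary 3.5]{AST}. Corollary \ref{cor:other}(i) is \cite[Theorem 3.6]{AST} with $x^{-1/2}$ in place of $\sqrt{\ln x/x}$, and Corollary \ref{cor:other}(iii) contains the asymptotics of \cite[Theorem 3.10(i),(ii)]{AST}. Corollary \ref{cor:other}(ii) is the finite variance case of the companion result \cite[Theorem 3.8]{AST}. We do not recover that result in general, and Section \ref{subsec:counter} shows that it fails without a further assumption.

Inequality \eqref{eq:cos} appears, up to constants, in both \cite{GLT} and \cite{AST}. In \cite{GLT} it leads to a stretched exponential majorant and to a limit theorem without a rate for the density of $\sigma(x)$. The scaling condition assumed there makes $c^2|\phi''(c)|$ grow at least like a power. Under \eqref{A1} the growth may be only logarithmic, as in Section \ref{subsec:log}, and this is why our majorant is polynomial. Comparing two exponentials through the difference of their exponents is the standard device of Berry--Esseen estimates, see \cite[Chapter XVI]{Fel}.

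\section{Proofs of the results in Section \ref{sec:main}}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:inv}}

Fix $c>0$ and $x'>3(n+1)/\theta$. By \eqref{eq:cos} and \eqref{A1} there is $\beta>n+1$ such that $|e^{-x\phi(z)}|\le e^{-x'\psi_c(b)}=\bo{|b|^{-\beta}}$ as $|b|\to\infty$, for all $x\ge x'$. By \eqref{eq:ratio}, $B(z)\phi(z)^kz^{l-1}=\bo{|b|^{n}}$. So the integrands in \eqref{eq:inv} are dominated by an integrable function, locally uniformly in $(x,t)$. It is therefore enough to treat $k=l=0$ and then differentiate under the integral sign.

The finite measure $e^{-cy}\Pb(\sigma(x)\in dy)$ has the integrable Fourier transform $e^{-x\phi(c+ib)}$, so it has a bounded continuous density on $\R$. The function $t\mapsto e^{-ct}F(x,t)$, extended by zero to $t\le0$, is the convolution of this density with the integrable function $e^{-cy}w(y)\mathbf 1_{\{y>0\}}$. Hence it is continuous and integrable. Its Fourier transform \eqref{eq:LT} is integrable too, so Fourier inversion holds at every $t$. \qed

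\subsection{Proof of Theorem \ref{thm:bound}}

We first prove the inequality announced in the introduction.

\begin{lem}\label{lem:key}
Assume \eqref{A1}, let $K\ge1$ and put $\kappa=\delta e^{-K}/(3K)$. Then
\[
\psi_c(b)\ge\kappa\ln\left(1+|\phi''(c)|\,b^2\right)\qquad\text{for all }c\in I_K,\ b\in\R .
\]
\end{lem}

\begin{proof}
If $|b|\le c/K$, then $|b|\phi'''(c)\le|\phi''(c)|$, so \eqref{eq:Taylor} gives $\psi_c(b)\ge\frac13|\phi''(c)|b^2$, which suffices. If $|b|>c/K$, then \eqref{eq:cos}, \eqref{eq:delta} and \eqref{eq:Bernoulli} give
\[
\psi_c(b)\ge\kappa K\ln(1+b^2)\ge\kappa\ln(1+Kb^2)\ge\kappa\ln\left(1+|\phi''(c)|\,b^2\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $n=k+l$, $\lambda=\lambda(x,c)$ and
\[
x_1=\frac{n+3}{\kappa},\qquad M(v)=\left(1+\frac{v^2}{x_1}\right)^{-\kappa x_1}=\left(1+\frac{v^2}{x_1}\right)^{-n-3}.
\]
Since $\kappa\le\delta/3\le\theta/6$, Proposition \ref{prop:inv} applies for $x\ge x_1$. In \eqref{eq:inv} take $t=x\phi'(c)$ and substitute $b=cv/\lambda$, so that $x|\phi''(c)|b^2=v^2$. This yields
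\[
R_F(x,c)=\frac{1}{\sqrt{2\pi}}\int_\R h(v)e^{E(v)}\,dv,
\]
where, with $z=c+ib$,
\[
h(v)=\frac{B(z)}{B(c)}\left(\frac{\phi(z)}{\phi(c)}\right)^{k}\left(\frac zc\right)^{l-1},\qquad
E(v)=-x\left(\phi(z)-\phi(c)-ib\phi'(c)\right).
\]

The next three estimates hold for every $v\in\R$. First, Lemma \ref{lem:key} and \eqref{eq:Bernoulli} with $r=x/x_1$ give
\[
\big|e^{E(v)}\big|=e^{-x\psi_c(b)}\le\left(1+\frac{v^2}{x}\right)^{-\kappa x}\le M(v).
\]
Also $e^{-v^2/2}\le e^{-\kappa v^2}\le M(v)$. Second, \eqref{eq:Taylor} and $c\in I_K$ give $|E(v)+v^2/2|\le K|v|^3/(6\lambda)$. As $|e^\xi-e^\eta|\le|\xi-\eta|\max\{|e^\xi|,|e^\eta|\}$ for complex $\xi,\eta$, it follows that
\[
\big|e^{E(v)}-e^{-v^2/2}\big|\le\frac{K|v|^3}{6\lambda}\,M(v).
\]
Third, $h(v)$ is a product of at most $n+2$ factors, each within $|b|/c=|v|/\lambda$ of $1$. This is \eqref{eq:ratio} for the factors involving $B$ and $\phi$, and it is clear for $z/c$ and $c/z$. Since $\lambda\ge1$,
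\[
|h(v)-1|\le\left(1+\frac{|v|}{\lambda}\right)^{n+2}-1\le\frac{(1+|v|)^{n+2}}{\lambda}.
\]

Writing $he^E-e^{-v^2/2}=(h-1)e^E+(e^E-e^{-v^2/2})$ and integrating, we obtain
\[
|R_F(x,c)-1|\le\frac1\lambda\cdot\frac{1}{\sqrt{2\pi}}\int_\R\left((1+|v|)^{n+2}+\frac K6|v|^3\right)M(v)\,dv .
\]
The integral is finite and depends only on $\delta$, $K$ and $n$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:other}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The range $\drift x<t\le t(x)$ corresponds to $c\ge a_*$, and $a_*\to\infty$ because $t(x)/x\to\drift$. By \eqref{A2}, continuity and the monotonicity of $|\phi''|$, we have $[1,\infty)\subset I_K$ for some $K$. By \eqref{eq:moments} and \eqref{eq:delta}, for $c\ge a_*$,
\[
\lambda(x,c)^2\ge e^{-1}x\,c^2\Delta(c)\ge2e^{-1}\delta\,x\ln a_*\to\infty .
\]
Now Theorem \ref{thm:bound} gives \eqref{eq:main}. This implies \eqref{eq:old}, since $\ln\lambda(x,c)$ and $\ln x$ eventually exceed $1$. Finally, by \eqref{eq:moments} and \eqref{A1},
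\[
a_*\left(\frac{t(x)}{x}-\drift\right)=a_*\left(\phi'(a_*)-\drift\right)\ge e^{-1}a_*^2\Delta(a_*)\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:other}]
In (i), $c$ stays in a compact subset of $(0,\infty)$. This set lies in some $I_K$, and on it $\lambda$ is comparable to $\sqrt x$. In (ii), $c\to0$. For $c\le1$ we have $c\phi'''(c)=\int cye^{-cy}y^2\mu(dy)\le|\phi''(0^+)|$ and $|\phi''(1)|\le|\phi''(c)|\le|\phi''(0^+)|$. So $(0,1]$ lies in some $I_K$, and $\lambda$ is comparable to $c\sqrt x$. In both cases Theorem \ref{thm:bound} applies. The quotient in (iii) equals $R_G/R_f$.
\end{proof}

\section{Examples and further discussion}\label{sec:ex}

\subsection{Logarithmic growth}\label{subsec:log}

Take $\mu(dy)=y^{-1}\ln(1/y)\mathbf 1_{\{0<y<1\}}dy$, an example from \cite{AST}. As $c\to\infty$,
\[
c^2\Delta(c)\sim\tfrac12\ln c,\qquad c^2|\phi''(c)|\sim\ln c,\qquad c^3\phi'''(c)\sim2\ln c .
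\]
Thus \eqref{A1} and \eqref{A2} hold, and the two bounds in \eqref{eq:main} have the same order.

The example also explains how we have stated \eqref{eq:old}. In \cite{AST} the two bounds are displayed as a chain, the second being deduced from the first. Here, if $\ln a_*=e^x$, the first has order $e^{-x/2}$ and the second has the smaller order $e^{-x/2}\sqrt{\ln x/x}$, so that deduction is not always available. Both are nevertheless correct bounds for the error, as Theorem \ref{thm:main} shows.

\subsection{Ratios close to the mean}\label{subsec:counter}

In \cite[Theorem 3.8]{AST} it is asserted that $R_f(x,a_*)\to1$, with a rate, when $a_*=a_*(x)\to0$, provided that \eqref{A1} holds, that $c\phi'''(c)/|\phi''(c)|$ is bounded near $0$, and that
\begin{equation}\label{eq:add}
\lambda(x,a_*)\to\infty,\qquad\limsup_{x\to\infty}\frac{\ln(1/a_*)}{x}<\infty,\qquad e^{-\varepsilon x}\lambda(x,a_*)^2\to0\quad\text{for all }\varepsilon>0 .
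\end{equation}
Compared with Theorem \ref{thm:bound}, no bound on $|\phi''(c)|$ is required. Some substitute for it is needed, because the large jumps may otherwise concentrate the tilted law near a lattice.

\begin{prop}\label{prop:counter}
There are $\phi$ and $a_*(x)\to0$ satisfying all the assumptions just listed, for which $R_f(x,a_*)$ with $k=l=0$ does not tend to $1$.
\end{prop}

\begin{proof}
\emph{The subordinator.} Let $A=\bigcup_{r\ge1}\{10^r+1,\dots,10^r+2r\}$ and $D_n=16^{\#(A\cap[1,n])}$ for $n\ge0$, so that $D_n=2^{\so{n}}$. Let $q=\drift=0$. Let $\mu$ have density $\frac32y^{-3/2}$ on $(0,1)$ and an atom of mass $(D_n-D_{n-1})4^{-n}$ at $2^n$ for each $n\ge1$. Then \eqref{A1} holds, $\phi'(0^+)<\infty$ and $\Delta(2^{-n})=D_n$. For $2^{-n-1}<c\le2^{-n}$ we have
\[
|\phi''(c)|\ge e^{-1}D_n,\qquad c\phi'''(c)\le D_n\Big(1+\sum_{j\ge1}16^j\,2^je^{-2^{j-1}}\Big).
\]
Hence $c\phi'''(c)/|\phi''(c)|$ is bounded on $(0,1]$.

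\emph{A lattice effect.} Let $r\to\infty$ and put
\[
n=10^r+2r,\quad c=2^{-n},\quad x=x_r=\frac{r4^n}{D_n},\quad b=2\pi2^{r-n},\quad m=x\phi'(c),\quad s=\sqrt{x|\phi''(c)|}.
\]
Then $b\to0$, $cs\ge\sqrt{r/e}\to\infty$ and $bs\to\infty$. The atoms at $2^j$ with $j\ge n-r$ do not contribute to $\psi_c(b)$, so
\[
x\psi_c(b)\le\tfrac12xb^2D_{n-r}=2\pi^2r4^{-r}\to0 .
\]
By \eqref{eq:LT}, $p_r(t)=\frac{c}{\phi(c)}e^{-ct+x\phi(c)}f(x,t)$ is a probability density. By \eqref{def:phi}, $\phi(z)/z\to\phi'(0^+)$ as $z\to0$ with $\Re z>0$. Therefore
\begin{equation}\label{eq:lattice}
\left|\int e^{-ibt}p_r(t)\,dt\right|=\left|\frac{c\,\phi(c+ib)}{(c+ib)\,\phi(c)}\right|e^{-x\psi_c(b)}\to1 .
\end{equation}

\emph{Conclusion.} Let $\Lambda_r(v)=x(\phi(c+v/s)-\phi(c))-mv/s$, so that $\Lambda_r(0)=\Lambda_r'(0)=0$. The logarithmic derivative of $|\phi''|$ at $a\le1$ is $\bo{1/a}$, and $cs\to\infty$. Hence $\Lambda_r''(v)=-\phi''(c+v/s)/\phi''(c)\to-1$ locally uniformly. Given $u\in\R$, there are thus $v_r\to-u$ with $\Lambda_r'(v_r)=u$. In other words, $c_r'=c+v_r/s\sim c$ is the saddle point for $t=m+su$. By \eqref{def:R},
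\[
s\,p_r(m+su)=R_f(x_r,c_r')\,\frac{c\,\phi(c_r')}{c_r'\,\phi(c)}\sqrt{\frac{\phi''(c)}{\phi''(c_r')}}\;\frac{e^{uv_r-\Lambda_r(v_r)}}{\sqrt{2\pi}}
=R_f(x_r,c_r')\,\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,(1+\so{1}).
\]
Suppose that $R_f(x_r,c_r')\to1$ for every $u$. By Scheff\'e's lemma, $u\mapsto s\,p_r(m+su)$ then converges in $L^1$ to the standard normal density. The left-hand side of \eqref{eq:lattice} is then $e^{-b^2s^2/2}+\so{1}\to0$, a contradiction. So $R_f(x_r,c_r')\not\to1$ for some $u$.

With this $u$, set $a_*(x_r)=c_r'$ for large $r$ and $a_*(x)=x^{-1/4}$ for all other $x$. Then $a_*\to0$, $\lambda(x,a_*)\to\infty$, $\ln(1/a_*)=\bo{\ln x}$ and $\lambda(x,a_*)^2\le xa_*\phi'(0^+)$. Thus \eqref{eq:add} holds.
\end{proof}

\end{document}
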